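\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\BN{\mathbb N}
\def\BQ{\mathbb Q}
\def\cP{\mathcal P}
\def\cPb{\overline{\mathcal P}}
\def\cO{\mathcal O}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\sW{\mathsf W}
\def\bd{\mathbf d}
\def\La{\Lambda}
\def\ot{\otimes}
\def\HH{\mathrm{HH}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ann{\operatorname{Ann}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Colored HOMFLYPT homology is not $q$-holonomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

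\begin{abstract}
By a theorem of Garoufalidis, Lauda and L\^e, the HOMFLYPT polynomials of a
link colored by the $r$-th exterior power satisfy a linear $q$-difference
equation in $r$. String theory suggests that the Poincar\'e series of colored
HOMFLYPT homology should do the same, the recursion being the quantized
super-$A$-polynomial. We show that this is false for links. We construct a
link with three components such that, when all three are colored by the
$r$-th exterior power, a corner coefficient of the reduced Poincar\'e series
is the number of partitions of $r$ with no part equal to $1$. This rules out
any recursion. The same holds for the unreduced homology of the mirror image.
Our main tool realizes the coordinate ring of an arbitrary system of
divisibility conditions between products of monic polynomials as an extreme
homology group of a link. The case of knots remains open.
\end{abstract}

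\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{The colored HOMFLYPT polynomial}

Quantum invariants of a link come in infinite families indexed by colors, and
a basic fact about these families is that they carry a finite amount of
information. A sequence $F(r)$ is \emph{$q$-holonomic} if
\begin{equation}
\label{eq.rec}
\sum_{j=0}^{D} \alpha_j(q^r,q)\,F(r+j)=0
\end{equation}
for all large $r$, where the $\alpha_j$ are polynomials, not all zero. If $F$
depends on further variables, the $\alpha_j$ may depend on them polynomially.
For functions of several discrete variables, see \cite{GL:survey}.

Garoufalidis and L\^e proved that the colored Jones function is $q$-holonomic
\cite{GL}. Garoufalidis, Lauda and L\^e proved the same for the HOMFLYPT
polynomial of any link whose components are colored by partitions with a
bounded number of rows or columns \cite{GLL}. In particular, let $e_r$ be the
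column with $r$ boxes. If every component is colored by $e_r$, the resulting
sequence of HOMFLYPT polynomials satisfies a recursion \eqref{eq.rec}.

\subsection{Colored HOMFLYPT homology}

The HOMFLYPT polynomial is the Euler characteristic of the triply graded
homology of Khovanov and Rozansky \cite{KR,Kh}. This homology was extended to
links colored by columns by Mackaay, Sto\v{s}i\'c and Vaz \cite{MSV} and by
Webster and Williamson \cite{WW}. Wedrich introduced a reduced version, which
depends on the choice of a component \cite{We}. We write
$$
\cP_L(r),\ \cPb_L(r)\ \in\ \BQ(q)[a,t^{\pm1}]
$$
for the Poincar\'e series of the unreduced and the reduced homology of $L$ when
all components are colored by $e_r$. The variable $t$ records the homological
degree. Definitions are recalled in Section~\ref{sec.bim}.

The recursion of \cite{GLL} is the case $t=-1$ of a prediction from physics.
Fuji, Gukov and Su{\l}kowski proposed that the Poincar\'e polynomials of colored
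knot homology are themselves $q$-holonomic, and called the classical limit of
their recursion the super-$A$-polynomial \cite{FGS1,FGS2}. Gukov, Nawata,
Saberi, Sto\v{s}i\'c and Su{\l}kowski extended this picture to links
\cite{GNSSS}. The evidence consists of explicit formulas, partly conjectural,
for particular knots and links. Rigorous computations for torus knots can be
found in \cite{HM,Con,Xu}. It is therefore natural to ask whether the theorem
of \cite{GLL} survives categorification.

\subsection{Statement of our results}

It does not.

\begin{theorem}
\label{thm.1}
There is an oriented link $L$ with three components, one of them marked, such
that the sequence $\cPb_L(r)$ is not $q$-holonomic. If $L^*$ is the mirror
image of $L$ with the reverse orientation, then the sequence $\cP_{L^*}(r)$ is
not $q$-holonomic either.
\end{theorem}

The obstruction is a single coefficient, which we compute for all $r$. Let
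$p(r)$ be the number of partitions of $r$, so that $p(r)-p(r-1)$ counts those
with no part equal to $1$.

\begin{theorem}
\label{thm.2}
There are polynomials $Q,Q^*$ of degree at most $2$ such that the link of
Theorem~\ref{thm.1} has the following properties for all $r\ge3$.
\begin{itemize}
\item[(a)] In the coefficient of $a^0$ in $\cPb_L(r)$, the highest power of $t$
is $t^{20r}$. Its coefficient is a Laurent polynomial in $q$ with highest term
$\bigl(p(r)-p(r-1)\bigr)q^{Q(r)}$.
\item[(b)] The highest power of $a$ in $\cP_{L^*}(r)$ is $a^{61r}$. In its
coefficient the lowest power of $t$ is $t^{40r}$, and the coefficient of that
power is a Laurent series in $q$ with lowest term
$\bigl(p(r)-p(r-1)\bigr)q^{Q^*(r)}$.
\end{itemize}
\end{theorem}

The class of $q$-holonomic functions is closed under linear substitutions,
products and terminating sums \cite[Sec.~5]{GL:survey}. Hence
Theorem~\ref{thm.1} has the following consequence.

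\begin{corollary}
\label{cor.1}
Neither of the two Poincar\'e series is $q$-holonomic as a function of three
independent colors. Neither is a terminating multisum of $q$-proper
hypergeometric terms. In particular, neither is given by a quiver formula of
the kind introduced in \cite{KRSS}, whatever powers of $t$ are attached to the
vertices.
\end{corollary}

The link comes from a general construction. A \emph{divisibility system}
$\Sigma$ consists of unknowns $P_1,\dots,P_m$, each declared to be left or
right, and of conditions
$$
X_e \mid Y_e,\qquad e=1,\dots,k,
$$
where $X_e$ is a nontrivial monomial in the left unknowns and $Y_e$ is a
nontrivial monomial in the right unknowns. Given $\bd\in\BN^m$, let $P_i$ be a
monic polynomial in $z$ of degree $d_i$ with indeterminate coefficients. We call
$\bd$ \emph{admissible} if $\deg X_e\le\deg Y_e$ for all $e$. Let
$\cO_\Sigma(\bd)$ be the polynomial ring over $\BQ$ in the coefficients of the
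$P_i$, modulo the coefficients of the remainders of the $Y_e$ on division by
the $X_e$.

\begin{theorem}
\label{thm.3}
For every divisibility system $\Sigma$ there is a link $L_\Sigma$, with one
component for each unknown, that has the following property. Let $\bd$ be
admissible, color the $i$-th component by $e_{d_i}$, and put
$\tau=2\sum_e\deg X_e$. In Hochschild degree $0$, the homology of $L_\Sigma$
vanishes in homological degrees above $\tau$. In degree $\tau$ it is isomorphic
to $\cO_\Sigma(\bd)$, as a graded module over the coefficients of the $P_i$, up
to a shift that is a polynomial of degree at most $2$ in $\bd$.
\end{theorem}

A divisibility between monic polynomials of the same degree is an equality. So
the division into left and right unknowns costs nothing, since each unknown can
be given a copy on the other side.

\subsection{The example}
\label{sub.example}

The link of Theorem~\ref{thm.1} is $L=L_\Sigma$, where $\Sigma$ has left
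unknowns $U,V$, one right unknown $P$, and the conditions
\begin{equation}
\label{eq.system}
U\mid P^{15},\qquad V\mid P^{15},\qquad U^3V\mid P^{55},\qquad UV^3\mid P^{55}.
\end{equation}
It is the closure of a braid on $3+3+55=61$ strands, described in
Section~\ref{sub.braid}. The marked component is the one that corresponds to
$P$. We take $\bd=(r,r,r)$, which gives $\tau=20r$.

Reduction at the marked component sets $P=z^r$ and turns $\cO_\Sigma(r,r,r)$
into a finite-dimensional graded algebra. We will see that its top polynomial
degree is $27r^2+2r$, and that its dimension in this degree is $p(r)-p(r-1)$.

\subsection{Plan of the proof}

Section~\ref{sec.bim} collects the facts we need about Rickard complexes.
Theorem~\ref{thm.3} is proved in Section~\ref{sec.links}, the ring of the
system \eqref{eq.system} is studied in Section~\ref{sec.wheel}, and
Theorems~\ref{thm.1} and~\ref{thm.2} are deduced in Section~\ref{sec.proof}.
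The steps are as follows.
\begin{itemize}
\item[(a)] The left and the right unknowns give two bundles of strands. Each
condition $X_e\mid Y_e$ gives a positive clasp between the bundles.
\item[(b)] Inside the bundles we use only negative crossings, and many of them.
Near the top homological degree they fuse the strands entering a clasp, so that
the clasp sees only the products $X_e$ and $Y_e$.
\item[(c)] The estimate behind (b) also bounds the supports of the lower
homology groups. By duality, this determines the bottom homology of the mirror
image.
\item[(d)] Near its top degree, the ring of \eqref{eq.system} is dual to the
space of symmetric polynomials in $x_1,\dots,x_r$ and $y_1,\dots,y_r$ that
vanish when three variables of one kind meet a variable of the other kind.
\item[(e)] In its lowest degree this space has a basis indexed by the cycle
types of $2$-regular bipartite graphs. These are counted by $p(r)-p(r-1)$.
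\item[(f)] The corner coefficients of a $q$-holonomic sequence have a rational
generating function, and the partition numbers do not.
\end{itemize}

\subsection{Related work and a question}

Several ingredients have precedents. Extreme homological degrees of uncolored
positive and negative braids were studied by Li \cite{Li}. The estimate in
Lemma~\ref{lem.defect} is of the kind used by Rozansky \cite{Roz} and Cautis
\cite{Cau} to obtain projectors from infinite twists. The filtration used in
Proposition~\ref{prop.wheel} is due to Feigin and Stoyanovsky \cite{FS}.
Vanishing conditions as in (d) are called wheel conditions and are dual to the
Serre relations of current algebras; see \cite{FS,En,Ne}. Ours belong to the
Cartan matrix of type $A_1^{(1)}$, and the partitions reflect its imaginary
roots. This guided the choice of \eqref{eq.system}, although no Lie theory is
used below. Step (f) is an easy case of a theorem of Garoufalidis \cite{Ga}.

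Our counterexample is not a knot, so the original conjecture of
\cite{FGS1,FGS2} is not settled here. Theorem~\ref{thm.3} does not help for
knots, because a knot provides only one unknown. Our results also do not
contradict the conjecture of Cooper and Deyeso \cite{CD}, which concerns
recursions between complexes rather than between Poincar\'e series.

\begin{question}
Is there a knot $K$ such that $\cPb_K(r)$ is not $q$-holonomic?
\end{question}

\section{Bimodules, braids and their homology}
\label{sec.bim}

All algebras are over $\BQ$. A homogeneous polynomial of degree $j$ has
$q$-degree $2j$. We write $\doteq$ for an isomorphism up to a shift of the
$q$-degree by a polynomial of degree at most $2$ in the colors. Differentials
raise the homological degree.

\subsection{Factorizations of monic polynomials}
\label{sub.fact}

Let $S_d$ be the ring of symmetric polynomials in $x_1,\dots,x_d$. We regard it
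as the ring generated by the coefficients of the monic polynomial
$\prod_i(z-x_i)$.

Let $\Theta$ be a monic polynomial of degree $\ell$ over a commutative algebra
$K$. Let $G_m(\Theta)$ be the universal $K$-algebra over which $\Theta=UU'$,
with $U,U'$ monic and $\deg U=m$. It is the base change of $S_m\ot S_{\ell-m}$
along $S_\ell\to K$. It is also the quotient of $K\ot S_m$ by the coefficients
of the remainder of $\Theta$ modulo $U$. We use two classical facts, which
describe the equivariant cohomology of a Grassmannian.

First, the symmetric polynomials in $x_1,\dots,x_m$ over $K$ of degree at most
$\ell-m$ in each variable map isomorphically onto $G_m(\Theta)$. Second, there
is a $K$-linear trace $G_m(\Theta)\to K$, compatible with base change, such that
the pairing $(f,g)\mapsto\tr(fg)$ is perfect. When $\Theta$ has indeterminate
roots $\rho_1,\dots,\rho_\ell$, it is given by
\begin{equation}
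\label{eq.trace}
\tr(g)=\sum_{|I|=m}\frac{g(\rho_I)}{\prod_{i\in I,\ j\notin I}(\rho_i-\rho_j)}.
\end{equation}
It lowers the polynomial degree by $m(\ell-m)$. By iteration,
$S_{d_1}\ot\dots\ot S_{d_n}$ is a free Frobenius extension of
$S_{d_1+\dots+d_n}$.

\subsection{Ladders}

A \emph{ladder} consists of $n$ uprights and of rungs joining adjacent uprights.
Its edges are labeled by natural numbers, and at each vertex two edges merge
into one, or one splits into two, with labels adding up. Attach to each edge a
monic polynomial whose degree is the label, and require at each vertex that the
two parts multiply to the whole. The coefficients of these polynomials generate
a ring. This ring is a bimodule over the rings of the top and the bottom of the
ladder, and it is free of finite rank on each side. We identify the ladder with
this bimodule, with the grading shifts of \cite{HRW1}.

Stacking corresponds to tensor product, with the upper factor written on the
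left. We usually omit the tensor sign. The product of the polynomials on the
uprights is the same at every height.

The \emph{defect} of a ladder is the sum of its bottom labels minus the largest
label occurring on an upright. A ladder of defect $0$ therefore passes through a
single edge.

\subsection{Rickard complexes}

For $0\le j\le\min(b,c)$ let $C^j_{b,c}$ be the ladder with two rungs whose
labels are $(b,c)$ at the bottom, $(b+c-j,j)$ in the middle, and $(c,b)$ at the
top. Note that
\begin{equation}
\label{eq.divides}
\text{the polynomial of degree $j$ divides the polynomials at both ends of its
upright.}
\end{equation}
The Rickard complex of a positive crossing has a shift of $C^j_{b,c}$ in
homological degree $j$. That of a negative crossing has a shift of $C^j_{b,c}$
in degree $-j$. A colored braid word $\beta$ gives the tensor product $C(\beta)$
of the complexes of its crossings. The following properties are known.

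\begin{proposition}
\label{prop.known}
(a) The complexes $C(\beta)$ satisfy the relations of the braid group up to
homotopy equivalence.

(b) A strand that passes entirely over, or entirely under, a trivalent vertex
can be slid across it. The two complexes are homotopy equivalent, with no
homological shift.

(c) The actions of the coefficients of the polynomials at two points of the same
strand of $\beta$ are homotopic through bimodule maps.

(d) Let two strands have labels $b\le c$ and bottom polynomials $X,Y$, and put
$R=S_b\ot S_c$. The complex $C(\sigma^2)$ of their positive full twist is
homotopy equivalent to a complex in degrees at most $2b$ whose last two terms
are, up to quadratic shifts,
$$
\sW=R[w,w']\big/\bigl(X(w),\,(w'-w)Y(w')\bigr)
\ \xrightarrow{\ \epsilon\ }\ R .
$$
Here $\sW$ is the ladder with middle labels $b-1$ and $c+1$. Its top polynomials
are $X\cdot\frac{z-w'}{z-w}$ and $Y\cdot\frac{z-w}{z-w'}$. The map $\epsilon$ is
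the counit, which sends $g(w,w')$ to the coefficient of $w^{b-1}$ in the
remainder of $g(w,w)$ modulo $X(w)$.
\end{proposition}

Parts (a) and (b) are in \cite[Sec.~2]{HRW1}. For (c) see \cite{RW,HRW2}. Part
(d) is the end of the explicit model of the full twist in \cite[Sec.~3]{HRW1}.

\subsection{Homology of links}

Let $L$ be the closure of a colored braid $\beta$, and let $R$ be the ring at its
two ends. The unreduced homology of $L$ is obtained by applying Hochschild
cohomology to each term of $C(\beta)$ and then taking cohomology. Its Poincar\'e
series is
$$
\cP_L=\sum_{i,j,l}a^it^jq^l\,\dim H^j\bigl(\HH^i(C(\beta))\bigr)_l .
$$
We have $0\le i\le\dim R$, and we need only the two extreme values of $i$. The
module $\HH^0(M)$ consists of the central elements of $M$. The module
$\HH^{\dim R}(M)\doteq\HH_0(M)$ is the largest quotient of $M$ on which the two
actions of $R$ agree.

Suppose that the marked component has color $e_r$, and let $A\cong S_r$ be the
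tensor factor of $R$ belonging to one of its strands. Then $\cPb_L$ is the
Poincar\'e series of $\HH^*(C(\beta))\ot^{\mathbf L}_A\BQ$ divided by
$\prod_{i=1}^r(1+aq^{-2i})$; see \cite{We} and \cite[Prop.~3.47]{Con}. This
factor does not affect the coefficient of $a^0$.

Both series are link invariants up to an overall monomial. When all colors are
$e_r$, the exponents of $a$ and $t$ in this monomial are linear in $r$, and the
exponent of $q$ is quadratic. Such factors preserve $q$-holonomicity, so we do
not normalize. The exponents in Theorems~\ref{thm.2} and~\ref{thm.3} refer to
the braid $\beta$ of Section~\ref{sub.braid} and to its inverse, whose closure
is $L^*$.

\begin{lemma}
\label{lem.dual}
The complex $\HH_0(C(\beta^{-1}))$ consists of free $R$-modules of finite rank,
and its $R$-linear dual is homotopy equivalent to $\HH^0(C(\beta))$.
\end{lemma}

\begin{proof}
Let $\tilde R\supset R$ be the polynomial ring in all the roots. For a ladder
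$M$, the module $\HH_0(M)$ is a cyclic tensor product of rings $R_i$ of partially
symmetric polynomials in $\tilde R$, taken over subrings $R_i'$ of the same
kind. Replacing each $R_i$ by the free $R_i$-module $\tilde R$ gives a direct
sum of shifted copies of $\HH_0(M)$. The result is also $\HH_0$ of the product
of the Soergel bimodules $\tilde R\ot_{R_i'}\tilde R$, which is free over
$\tilde R$ by \cite[Cor.~3.6]{GHMN}. So $\HH_0(M)$ is a graded projective
$R$-module, and hence is free.

Let $M^\vee=\Hom_R(M,R)$ be the dual bimodule. Both $\Hom_R(\HH_0(M),R)$ and
$\HH^0(M^\vee)$ are the module of bimodule maps $M\to R$. The dual of an
invertible complex is its inverse, so $C(\beta^{-1})^\vee\simeq C(\beta)$ by
Proposition~\ref{prop.known}(a).
\end{proof}

\subsection{Negative braids}

The complex of a word $\gamma$ in negative crossings lies in degrees at most $0$.
Let $R_\gamma$ be its \emph{permutation bimodule}, the polynomial ring in the
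coefficients of one monic polynomial for each strand.

\begin{lemma}
\label{lem.perm}
$H^0(C(\gamma))\doteq R_\gamma$.
\end{lemma}

\begin{proof}
Tensor product is right exact, so it is enough to treat one crossing. The
bimodule $C^0_{b,c}$ is cyclic. By Proposition~\ref{prop.known}(c), $H^0$ is
therefore a quotient of $R_\gamma$. Consider a point of
$\operatorname{Spec}R_\gamma$ at which the polynomials of the two strands are
coprime. There $C^0_{b,c}$ is nonzero, while $C^1_{b,c}$ vanishes by
\eqref{eq.divides}. Thus $H^0$ is a quotient of the domain $R_\gamma$ with dense
support, and so it equals $R_\gamma$.
\end{proof}

\begin{lemma}
\label{lem.defect}
The complex of the negative half twist on $n$ strands, with any labels, is
homotopy equivalent to a bounded complex in degrees at most $0$ whose term of
degree $-s$ is a direct sum of shifted ladders with $n$ uprights and defect at
most $s$.
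\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The half twist is the half
twist on the first $n-1$ strands, followed by the braid in which the last strand
crosses all the others. Replace the first factor by the complex given by
induction, and filter the product by the degree in that factor.

Consider a ladder in degree $-s$. At some height it has a label $h$ that is
within $s$ of the sum of the first $n-1$ labels. Slide the last strand, of label
$c$, so that it crosses the ladder at this height. In a term where the new
crossings contribute degree $-s'$, the crossing with the edge labeled $h$
contributes degree $-j$ for some $j\le s'$. This term has an upright labeled
$h+c-j$, so its defect is at most $s+s'$.

A filtered complex of this kind is an iterated cone. Its graded pieces may
therefore be replaced by homotopy equivalent complexes, and the lemma follows.
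\end{proof}

\section{From divisibility conditions to links}
\label{sec.links}

\subsection{The braid}
\label{sub.braid}

Fix a divisibility system $\Sigma$ with $k\ge1$ conditions. Give each unknown as
many strands as its largest exponent in the conditions, and at least one. Let $n$
be the total number of strands. The strands of the left unknowns form the
\emph{left bundle}, and the others form the \emph{right bundle}. Reading from top
to bottom, put
$$
\beta=\gamma_1\theta_1\gamma_2\theta_2\cdots\gamma_k\theta_k ,
$$
where the factors are as follows.

Let $I_e$ consist of the last strands of the left bundle, as many as $X_e$ has
factors. Let $J_e$ consist of the first strands of the right bundle, as many as
$Y_e$ has factors. The \emph{clasp} $\theta_e$ is the positive pure braid
obtained from $\sigma^2$ by replacing its two strands by the untwisted ribbons
$I_e$ and $J_e$. Thus every strand of $I_e$ crosses every strand of $J_e$ twice.

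The word $\gamma_e$ consists of negative crossings inside the two bundles. It is
the product of
\begin{itemize}
\item[(i)] a negative braid that permutes the strands of each bundle,
\item[(ii)] two negative half twists of each bundle,
\item[(iii)] $2n+2$ negative half twists of $I_e$, and as many of $J_e$.
\end{itemize}
Choose the permutations in (i) so that the unknowns on $I_e$ and $J_e$ multiply
to $X_e$ and $Y_e$. Adjust the permutation in $\gamma_1$ so that the strands of
each unknown close up into one component. The link $L_\Sigma$ is the closure of
$\beta$.

Now fix an admissible $\bd$ and color $\beta$ accordingly. Let $R_e$ be the ring
at the bottom of $\theta_e$, and put $R=R_0=R_k$. The complex
$$
C=\HH^0(C(\beta))
$$
is a complex of finitely generated modules over $\cS=R_1\ot\dots\ot R_k$. By
Proposition~\ref{prop.known}(c), all the polynomials that belong to one
component of the link act in the same way on its cohomology.

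A complex point $\xi$ of $\operatorname{Spec}\cS$ assigns a polynomial to each
strand at the bottom of each clasp. Let $g_e(\xi)$ be the degree of the greatest
common divisor of the products of these polynomials over $I_e$ and over $J_e$.
Then $2\sum_eg_e(\xi)\le\tau$.

\subsection{An estimate for supports}

Replace every half twist in (ii) and (iii) by the complex of
Lemma~\ref{lem.defect}. This gives complexes $D_e\simeq C(\gamma_e)$. A
\emph{state} $\omega=(\omega_1,\dots,\omega_k)$ is a choice of one ladder summand
in each $D_e$. Let $-s(\omega)$ be its total degree, and put
$$
K(\omega)=\HH^0\bigl(\omega_1\,C(\theta_1)\cdots\omega_k\,C(\theta_k)\bigr),
$$
with the homological degree coming from the clasps alone. Filtering by $s$ gives
a spectral sequence of $\cS$-modules
\begin{equation}
\label{eq.ss}
E_1^{-s,h}=\bigoplus_{s(\omega)=s}H^h(K(\omega))\ \Longrightarrow\ H^{h-s}(C).
\end{equation}

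\begin{lemma}
\label{lem.support}
If $\xi$ lies in the support of $H^h(K(\omega))$, then
$$
h-s(\omega)\ \le\ 2\sum_e g_e(\xi)-\min(s(\omega),2).
$$
\end{lemma}

\begin{proof}
The state chooses a ladder for each half twist in (iii). Let $i_e$ be the
smallest defect among the $2n+2$ ladders on $I_e$, and let $j_e$ be the smallest
among those on $J_e$. Put $\iota=\sum_e(i_e+j_e)$. By Lemma~\ref{lem.defect},
$s(\omega)\ge(2n+2)\iota$. So it is enough to show that
\begin{equation}
\label{eq.h}
h\le2\sum_eg_e(\xi)+2n\iota ,
\end{equation}
as one sees by treating the cases $\iota=0$ and $\iota\ge1$ separately.

Slide ladders through $\theta_e$, separately in each ribbon, until the clasp sits
at heights where the defects $i_e$ and $j_e$ are attained. By
Proposition~\ref{prop.known}(b), this changes $K(\omega)$ by an $\cS$-linear
homotopy equivalence. In the new clasp $\theta_e'$ each ribbon has one
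distinguished strand, and the labels of its other strands add up to $i_e$ or
$j_e$.

Let $\cS'$ be obtained from $\cS$ by adjoining the coefficients of the
polynomials on all the edges of the braid diagrams $\theta_e'$. This ring acts on
the new complex. Since $H^h(K(\omega))$ is finite over $\cS$, the point $\xi$
lifts to a point $\xi'$ of its support over $\cS'$. By
Proposition~\ref{prop.known}(c), the polynomials given by $\xi'$ are constant
along each strand of $\theta'_e$. Their products over the two ribbons are the
same as for $\xi$, because ladders preserve products.

Some summand of the term of degree $h$ is nonzero at $\xi'$. Suppose that this
summand has the ladder $C^j$ at a given crossing of $\theta'_e$. The two ends of
an upright of $C^j$ belong to different strands of the braid. So by
\eqref{eq.divides}, the polynomials of these two strands have a common factor of
degree $j$. If both strands are distinguished, this gives $j\le g_e(\xi)$.
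Otherwise $j$ is at most the label of an undistinguished strand. Each pair of
strands crosses twice, so $\theta_e'$ contributes at most
$2g_e(\xi)+2n(i_e+j_e)$ to $h$. This proves \eqref{eq.h}.
\end{proof}

\begin{corollary}
\label{cor.support}
If $\xi$ lies in the support of $H^j(C)$, then $j\le2\sum_eg_e(\xi)$. In
particular, $H^j(C)=0$ for $j>\tau$. Moreover, $H^\tau(C)$ is the cokernel of
$E_1^{-1,\tau}\to E_1^{0,\tau}$.
\end{corollary}

\begin{proof}
The first two assertions follow from \eqref{eq.ss} and Lemma~\ref{lem.support}.
The lemma also shows that $E_1^{0,\tau}$ is the only term of total degree $\tau$,
and that the terms of total degree $\tau-1$ have $s\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.3}}

It remains to compute the cokernel in Corollary~\ref{cor.support}. Let $\La$ be
the ring generated by the coefficients of the two products of all the polynomials
in a bundle. It is a subring of every $R_e$. Put $B_e=R_{e-1}\ot_\La R_e$.

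Consider a ladder summand of $D_e^0$ or $D_e^{-1}$. In each bundle, one of the two
half twists in (ii) contributes degree $0$, and hence a ladder of defect $0$.
So in each bundle our summand passes through a single edge. The part above these
edges is free over $R_{e-1}$, and the part below is free over $R_e$. It follows
that $D_e^0$ and $D_e^{-1}$ are free $B_e$-modules.

For graded free $B_e$-modules $M_e$ of finite rank, define
$$
\Phi(M_1,\dots,M_k)=
H^\tau\,\HH^0\bigl(M_1\,C(\theta_1)\cdots M_k\,C(\theta_k)\bigr).
$$
This functor is additive in each variable. It is therefore given by tensor
product, over $B_1\ot\dots\ot B_k$, with the module $\Phi_0=\Phi(B_1,\dots,B_k)$.
Corollary~\ref{cor.support} and Lemma~\ref{lem.perm} now give
\begin{equation}
\label{eq.top}
H^\tau(C)\doteq\Phi_0\ot_{B_1\ot\dots\ot B_k}
(R_{\gamma_1}\ot\dots\ot R_{\gamma_k}).
\end{equation}

We compute $\Phi_0$. By Proposition~\ref{prop.known}(c), the copies of $R_e$ at
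the two ends of $\theta_e$ act in the same way on it, so we keep track of the
bottom one only. Since $R$ is a Frobenius extension of $\La$, the functors
$R\ot_\La-$ and $\Hom_\La(R,-)$ agree up to shift. Hence $\Phi_0$ is, up to a
quadratic shift, the cohomology in degree $\tau$ of the complex of $\La$-central
elements of
\begin{equation}
\label{eq.chain}
C(\theta_1)\ot_\La C(\theta_2)\ot_\La\dots\ot_\La C(\theta_k).
\end{equation}

Let $\bar R_e\subset R_e$ be the ring obtained by merging the strands of $I_e$
into one strand and those of $J_e$ into another. The merged strands carry the
polynomials $X_e$ and $Y_e$. The ring $\bar R_e$ contains $\La$, so in
\eqref{eq.chain} we may restrict the top action on $C(\theta_e)$ to $\bar R_e$.
This amounts to merging each ribbon above the clasp. Sliding the merges through
the clasp turns $C(\theta_e)$ into $C(\sigma^2)\ot_{\bar R_e}R_e$.

Apply Proposition~\ref{prop.known}(d). The complex \eqref{eq.chain} becomes a
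complex in degrees at most $\tau$ whose last term is, up to a quadratic shift,
$$
T=R_1\ot_\La\dots\ot_\La R_k .
$$
Every element of $T$ is central. The preceding term has one summand for each $e$,
in which $R_e$ is replaced by
$$
\sW_e=R_e[w,w']\big/\bigl(X_e(w),\,(w'-w)Y_e(w')\bigr).
$$
The other factors are free over $\La$. So it is enough to find the central
elements of $\sW_e$ and their image in $R_e$.

The two actions of $\La$ on $\sW_e$ agree modulo $w'-w$. On the sum of the roots
in the left bundle they differ by exactly $w'-w$. Hence the central elements form
the annihilator of $w'-w$. Since $w'-w$ is not a zero divisor in
$R_e[w,w']/(X_e(w))$, this annihilator is generated by $Y_e(w')$. Its image under
$\epsilon$ is generated by the elements $\epsilon(w^jY_e(w'))$ for $j\ge0$. The
pairing $(f,g)\mapsto\epsilon(fg)$ on $R_e[w]/(X_e(w))$ is perfect. Therefore
these elements generate the same ideal as the coefficients of the remainder of
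$Y_e$ modulo $X_e$.

Thus $\Phi_0\doteq T/(X_e\mid Y_e,\ 1\le e\le k)$. The tensor product
\eqref{eq.top} identifies the polynomials in $R_{e-1}$ and $R_e$ along the
strands of $\gamma_e$, cyclically in $e$. This leaves one polynomial for each
component of the link, subject to the conditions of $\Sigma$. Hence
$H^\tau(C)\doteq\cO_\Sigma(\bd)$. \qed

\subsection{The mirror image}

\begin{proposition}
\label{prop.mirror}
Suppose that $\Sigma$ has a single right unknown $P$ and that every left unknown
occurs in some condition. Let $r=\deg P$, let $A\cong S_r$ be the ring of
coefficients of $P$, and put $j_0=\dim R-r-\tau$. Then $\HH_0(C(\beta^{-1}))$ has
no cohomology below degree $j_0$, and
$$
H^{j_0}\,\HH_0(C(\beta^{-1}))\doteq\Hom_A(\cO_\Sigma(\bd),A).
$$
\end{proposition}

\begin{proof}
A point $\xi$ in the support of $H^{\tau-s}(C)$ is given by one polynomial for
each unknown. Suppose that these polynomials have $l$ distinct roots that are not
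roots of $P$. Each such root lowers some $g_e(\xi)$ below $\deg X_e$ by at least
one, so $s\ge2l$ by Corollary~\ref{cor.support}. The polynomials therefore have
at most $r+\lfloor s/2\rfloor$ distinct roots in all. It follows that the
$R$-module $H^{\tau-s}(C)$ has Krull dimension at most $r+\lfloor s/2\rfloor$,
and hence that
$$
\Ext^i_R(H^{\tau-s}(C),R)=0\qquad\text{for }\ i<\dim R-r-\lfloor s/2\rfloor .
$$

By Lemma~\ref{lem.dual} there is a spectral sequence
$$
\Ext^i_R(H^{\tau-s}(C),R)\ \Longrightarrow\ H^{i+s-\tau}\,\HH_0(C(\beta^{-1})).
$$
The terms with $s=0$ have total degree at least $j_0$, and no differential leaves
them. The terms with $s\ge1$ have total degree at least
$j_0+s-\lfloor s/2\rfloor\ge j_0+1$. So there is no cohomology below degree
$j_0$, and in degree $j_0$ the cohomology is
$\Ext_R^{\dim R-r}(H^\tau(C),R)$.

Finally, $P=z^r$ forces all roots to vanish, so $H^\tau(C)\doteq\cO_\Sigma(\bd)$
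is finite over $A$. Graded local duality, applied over both $R$ and $A$,
identifies the above Ext module with $\Hom_A(\cO_\Sigma(\bd),A)$ up to a
quadratic shift.
\end{proof}

\section{Wheel conditions}
\label{sec.wheel}

In this section, degree means polynomial degree.

\subsection{The lowest degree}

Let $S_m\ot S_n$ be the ring of polynomials that are symmetric in $x_1,\dots,x_m$
and in $y_1,\dots,y_n$. The two \emph{wheels} are the substitutions
\begin{equation}
\label{eq.wheels}
x_1=x_2=x_3=y_1=\rho,\qquad\qquad x_1=y_1=y_2=y_3=\rho ,
\end{equation}
where $\rho$ is a new variable. A wheel is ignored if there are too few variables
to form it. Let $I_{m,n}$ be the ideal of polynomials that vanish on both wheels.

Here is a supply of elements of $I_{r,r}$. Let $\lambda$ be a partition of $r$
with no part equal to $1$. Consider the spanning subgraphs $\Gamma$ of the
complete bipartite graph on the $x_i$ and the $y_j$ that are disjoint unions of
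cycles of lengths $2\lambda_1,2\lambda_2,\dots$. Put
\begin{equation}
\label{eq.flambda}
f_\lambda=\sum_\Gamma\ \prod_{(i,j)\notin\Gamma}(x_i-y_j).
\end{equation}
Every vertex of $\Gamma$ has only two neighbors, so each summand vanishes on both
wheels. The polynomial $f_\lambda$ has total degree $r^2-2r$ and degree at most
$r-2$ in each variable.

\begin{proposition}
\label{prop.wheel}
For $r\ge2$ the ideal $I_{r,r}$ is zero in degrees below $r^2-2r$. In degree
$r^2-2r$ it has the $f_\lambda$ as a basis, and so has dimension $p(r)-p(r-1)$.
\end{proposition}

\begin{proof}
For partitions $\lambda,\mu$ of $r$, let $\varphi_{\lambda,\mu}$ be the
substitution that divides the $x$ variables into groups of sizes $\lambda_i$ with
values $u_i$, and the $y$ variables into groups of sizes $\mu_j$ with values
$v_j$.

We first show that the $f_\lambda$ are linearly independent. Let $\mu$ have no
part equal to $1$. Apply $\varphi_{\mu,\mu}$ to $f_\lambda/\prod_{i,j}(x_i-y_j)$,
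put $u_i=i\zeta+1$ and $v_i=i\zeta$, and let $\zeta\to\infty$. The limit is the
number of graphs $\Gamma$ all of whose edges join groups with the same index. It
is zero unless $\lambda$ refines $\mu$, and it is positive if $\lambda=\mu$. This
triangularity proves independence.

For the upper bound, order partitions lexicographically, and then order pairs of
partitions lexicographically. Suppose that $f\in I_{r,r}$ is killed by the
substitutions for all pairs larger than $(\lambda,\mu)$. We exhibit two kinds of
factors of $\varphi_{\lambda,\mu}f$.

Form only the first $i$ groups of $x$ variables, and let $x$ be one of the
remaining ones. Setting $x=u_i$ gives the substitution for a larger pair, so $f$
vanishes there. Differentiate this identity with respect to $u_i$. The
$\lambda_i+1$ partial derivatives that appear are equal by symmetry, so
$\partial f/\partial x$ vanishes there too. Thus $(x-u_i)^2$ is a factor for each
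remaining $x$. It follows that $\varphi_{\lambda,\mu}f$ is divisible by
$(u_i-u_j)^{2\lambda_j}$ for $i<j$. The same argument, applied after all the $x$
groups are formed, gives the factors $(v_i-v_j)^{2\mu_j}$ for $i<j$.

Next, consider $l\ge3$ of the $x$ variables and one variable $y$. Expand $f$ in
the $l$ differences $x-y$. It vanishes whenever three of them are zero, so each
monomial involves at least $l-2$ of them. If the $l$ variables are set equal to
$u$, then $f$ becomes divisible by $(u-y)^{l-2}$, and this holds for every $y$.
The same is true with the roles of $x$ and $y$ exchanged. Hence
$\varphi_{\lambda,\mu}f$ is divisible by $u_i-v_j$ to the power
$$
\max\bigl(0,\ \lambda_i\mu_j-2\min(\lambda_i,\mu_j)\bigr).
$$
The second entry is negative only if $\lambda_i=\mu_j=1$, and then it is $-1$.

Let $\lambda^\dagger$ be the conjugate partition, and let $m_1(\lambda)$ be the
number of parts equal to $1$. We have
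$\sum_{i,j}\min(\lambda_i,\mu_j)=\sum_l\lambda_l^\dagger\mu_l^\dagger$. So the
product of all the factors we have found has degree
$$
r^2-2r+\sum_l(\lambda^\dagger_l-\mu^\dagger_l)^2+m_1(\lambda)\,m_1(\mu).
$$
Let $f$ be homogeneous of degree at most $r^2-2r$. Then
$\varphi_{\lambda,\mu}f=0$ unless $\deg f=r^2-2r$, $\lambda=\mu$ and
$m_1(\lambda)=0$. In that case $\varphi_{\lambda,\mu}f$ lies in a fixed
one-dimensional space. The substitution for the smallest pair is injective, so
the upper bound follows.
\end{proof}

\subsection{Truncated wheel conditions}

Let $I^N_{m,n}\supset I_{m,n}$ be the homogeneous ideal of polynomials whose
restrictions to both wheels are divisible by $\rho^N$. Although $r^2-2r$ grows
quadratically, a linear bound on $N$ is enough for the following.

\begin{lemma}
\label{lem.trunc}
If $r\ge2$ and $N>4r$, then $I^N_{r,r}$ and $I_{r,r}$ agree in degrees at most
$r^2-2r$.
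\end{lemma}

\begin{proof}
Let $\delta$ and $\delta'$ be the lowest degrees of nonzero elements of
$I^N_{r,r}$ and $I^N_{r-1,r}$. Choose $g\neq0$ of degree $\delta'$ in
$I^N_{r-1,r}$, and consider
$$
\sum_{i=1}^r g(x_1,\dots,\widehat{x_i},\dots,x_r;y)\prod_{j=1}^r(x_i-y_j).
$$
This polynomial lies in $I^N_{r,r}$. Indeed, the $i$-th summand vanishes on a
wheel that involves $x_i$, and it is divisible by $\rho^N$ on a wheel that does
not. The polynomial is nonzero, since up to a nonzero constant it is the product
of two nonzero elements in the symmetric algebra of the $\BQ(y)$-vector space
$\BQ(y)[x]$. Hence $\delta\le\delta'+r$.

Now let $f\in I^N_{r,r}$ be homogeneous of degree $\delta$. The coefficient of
each power of $x_r$ in $f$ lies in $I^N_{r-1,r}$. So $f$ has degree at most
$\delta-\delta'\le r$ in each $x_i$, and by symmetry in each $y_j$. The
restriction of $f$ to a wheel has degree at most $4r<N$ in $\rho$, and so it is
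zero. Thus $f\in I_{r,r}$. Proposition~\ref{prop.wheel} now gives
$\delta=r^2-2r$, and the lemma follows.
\end{proof}

\subsection{The ring of the example}

Let $r\ge3$, let $\Sigma$ be the system \eqref{eq.system}, and put
$\cO=\cO_\Sigma(r,r,r)$. Let $A\cong S_r$ be the ring of coefficients of $P$. We
treat two cases together: $K_0=A$, and $K_0=\BQ$ with $P=z^r$. Put
$$
N=5r,\qquad \Pi=P^5,\qquad \cG=G_r(\Pi^3)\ot_{K_0}G_r(\Pi^3).
$$
Over $\cG$ we have $\Pi^3=UU'=VV'$. We denote the roots of $U$ by $x_i$ and those
of $V$ by $y_j$.

Monic polynomials are not zero divisors, and $\Pi^{12}=U^3V\cdot U'^3V'$. So
$U^3V\mid\Pi^{11}$ is equivalent to $\Pi\mid U'^3V'$, and likewise for the last
condition. Therefore $\cO\ot_AK_0=\cG/J$, where $J$ is generated by the
coefficients of the remainders of $U'^3V'$ and $U'V'^3$ modulo $\Pi$. The trace
of $\cG$ gives an isomorphism
\begin{equation}
\label{eq.ann}
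\Ann_\cG(J)\ \xrightarrow{\ \sim\ }\ \Hom_{K_0}(\cO\ot_AK_0,\,K_0),
\qquad f\mapsto\tr(f\,\cdot\,),
\end{equation}
which lowers degrees by $28r^2$.

\begin{proposition}
\label{prop.ann}
In both cases, $\Ann_\cG(J)$ is zero in degrees below $r^2-2r$ and has dimension
$p(r)-p(r-1)$ in degree $r^2-2r$.
\end{proposition}

\begin{proof}
\emph{Step 1: the annihilator as a kernel.} Suppose that
$\Theta=(z-\rho)\Theta_1$ over some ring. Substituting $\rho$ for one root of $U$
gives a surjection $\pi:G_m(\Theta)\to G_{m-1}(\Theta_1)$ that preserves $U'$.
We have
\begin{equation}
\label{eq.gysin}
\tr\bigl(g\,U'(\rho)\bigr)=\tr(\pi g).
\end{equation}
It is enough to check this when the roots of $\Theta$ are indeterminates. In
\eqref{eq.trace}, the terms in which $\rho$ is a root of $U'$ vanish. In the
other terms, $U'(\rho)$ cancels the factors of the denominator that involve
$\rho$.

Let $K=K_0[\rho]/(\Pi(\rho))$, and write $\Pi=(z-\rho)\Pi_1$ over $K$. The first
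wheel in \eqref{eq.wheels} defines a surjection
$$
\pi_1:\ \cG\ot_{K_0}K\ \longrightarrow\
G_{r-3}(\Pi_1^3)\ot_KG_{r-1}\bigl((z-\rho)^2\Pi_1^3\bigr).
$$
Four applications of \eqref{eq.gysin} give
$\tr\bigl(fg\,U'(\rho)^3V'(\rho)\bigr)=\tr(\pi_1f\cdot\pi_1g)$. Both trace
pairings are perfect, so $f\,U'(\rho)^3V'(\rho)=0$ if and only if $\pi_1f=0$. For
$f\in\cG$, the first equation says that $f$ kills the coefficients of the
remainder of $U'^3V'$ modulo $\Pi$. Defining $\pi_2$ by the second wheel, we get
$$
\Ann_\cG(J)=\{f\in\cG\mid \pi_1f=0,\ \pi_2f=0\}.
$$
In particular, the polynomials $f_\lambda$ of \eqref{eq.flambda} lie in
$\Ann_\cG(J)$. They have degree at most $3N-r$ in each variable, so they remain
linearly independent in $\cG$.

\emph{Step 2: the case $K_0=\BQ$.} Here $\Pi=z^N$ and $K=\BQ[\rho]/(\rho^N)$.
Represent a homogeneous element of $\Ann_\cG(J)$ by the polynomial
$f\in S_r\ot S_r$ of degree at most $3N-r$ in each variable. We claim that
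$f\in I^N_{r,r}$.

By Lagrange interpolation, multiplication by the Vandermonde determinant $\Delta$
sends the kernel of $K\ot S_m\to G_m(\Theta)$ into the ideal
$(\Theta(x_1),\dots,\Theta(x_m))$. Let $f_1$ be the restriction of $f$ to the
first wheel, regarded as a polynomial over $K$ in $x_4,\dots,x_r$ and
$y_2,\dots,y_r$. Since $\pi_1f=0$ and $(z-\rho)^3\Pi_1^3=z^{3N}$, the polynomial
$$
f_1\cdot\Delta(x_4,\dots,x_r)\,\Delta(y_2,\dots,y_r)
\prod_{i\ge4}(x_i-\rho)^3\prod_{j\ge2}(y_j-\rho)
$$
lies in the ideal generated by the $x_i^{3N}$ and the $y_j^{3N}$. But it has
degree at most $3N-1$ in each of these variables, so it is zero. The factors
multiplying $f_1$ are not zero divisors, so $f_1=0$ over $K$. The second wheel is
treated in the same way, which proves the claim.

The proposition for $K_0=\BQ$ now follows from Step 1, Lemma~\ref{lem.trunc} and
Proposition~\ref{prop.wheel}.

\emph{Step 3: the case $K_0=A$.} Let $f\ne0$ be a homogeneous element of
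$\Ann_\cG(J)$ of degree at most $r^2-2r$. Write $f=\sum_\nu b_\nu g_\nu$, where
the $b_\nu$ belong to a homogeneous basis of $A$ and the $g_\nu\in S_r\ot S_r$ are
nonzero and of degree at most $3N-r$ in each variable. Let $l$ be the smallest
degree of a $b_\nu$ that occurs. Reduce the equation $fJ=0$ modulo the elements
of $A$ of degree greater than $l$. This shows that each $g_\nu$ with
$\deg b_\nu=l$ lies in the annihilator of Step 2. Hence $l=0$ and
$\deg f=r^2-2r$. So there is nothing in lower degrees, and in degree $r^2-2r$ the
specialization $P=z^r$ is injective. Step 2 bounds the dimension from above by
$p(r)-p(r-1)$, and Step 1 bounds it from below.
\end{proof}

\section{Proof of Theorem \ref{thm.1}}
\label{sec.proof}

\subsection{Proof of Theorem \ref{thm.2}}

For the system \eqref{eq.system} with $\bd=(r,r,r)$ we have $\tau=20r$ and
$\dim R=61r$.

By Theorem~\ref{thm.3}, the complex $C\ot^{\mathbf L}_A\BQ$ has no cohomology
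above degree $\tau$. In degree $\tau$ its cohomology is $\cO\ot_A\BQ$, up to a
quadratic shift. By \eqref{eq.ann} and Proposition~\ref{prop.ann}, this
finite-dimensional algebra has top polynomial degree
$28r^2-(r^2-2r)=27r^2+2r$, and its dimension in that degree is $p(r)-p(r-1)$.
This proves (a).

The coefficient of $a^{61r}$ in $\cP_{L^*}(r)$ is, up to a quadratic shift, the
Poincar\'e series of $\HH_0(C(\beta^{-1}))$. By Proposition~\ref{prop.mirror},
this complex has no cohomology below degree $61r-r-20r=40r$. In that degree its
cohomology is $\Hom_A(\cO,A)$, again up to a quadratic shift. Now \eqref{eq.ann}
and Proposition~\ref{prop.ann}, with $K_0=A$, prove (b). \qed

\subsection{There is no recursion}

Let $F(r)$ be either $\cPb_L(r)$ or $\cP_{L^*}(r)$, and put $c(r)=p(r)-p(r-1)$.
Suppose that $F$ satisfies a recursion \eqref{eq.rec}.

Divide $F(r)$ by the monomial in $a,t,q$ singled out in Theorem~\ref{thm.2}. Its
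exponents of $a$ and $t$ are linear in $r$, and its exponent of $q$ is quadratic.
So the ratio of its values at $r+j$ and at $r$ is a Laurent monomial in
$a,t,q,q^r$, and the quotient satisfies a recursion too. Inverting any of the
variables $a,t,q$ also preserves the existence of a recursion. After these changes
we may assume that
\begin{itemize}
\item $F(r)$ is a polynomial in $a$,
\item $F(r)|_{a=0}$ is a polynomial in $t$,
\item the constant term $F_0(r)$ of the latter lies in $c(r)+q\,\BQ[[q]]$.
\end{itemize}

Divide the recursion by the largest power of $a$ that divides all its coefficients,
and set $a=0$. Then do the same with $t$. We obtain a nonzero recursion
$$
\sum_{j=0}^D\alpha_j(q^r,q)\,F_0(r+j)=0,\qquad \alpha_j\in\BQ[M,q].
$$
Among the monomials $M^uq^v$ that occur in some $\alpha_j$, take the one for which
$(u,v)$ is lexicographically smallest. Let $\kappa_j$ be its coefficient in
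$\alpha_j$. For large $r$, every other monomial has higher degree in $q$ after
the substitution $M=q^r$. The coefficient of $q^{ur+v}$ in the recursion therefore
gives
$$
\sum_{j=0}^D\kappa_j\,c(r+j)=0
$$
for all large $r$, with the $\kappa_j$ not all zero. It follows that
$$
\sum_{r\ge0}c(r)z^r=\prod_{j\ge2}\frac1{1-z^j}
$$
is a rational function. But as $z\to1^-$ this product grows faster than any power
of $(1-z)^{-1}$. This contradiction proves Theorem~\ref{thm.1}. \qed

\end{document}
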